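\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Xev}{X_{ev}}
\newcommand{\Xo}{X^\circ}
\newcommand{\wtE}{\widetilde E}
\newcommand{\cl}[1]{[\![#1]\!]}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}
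\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Quantum $K$-theory of the odd symplectic Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $2\le k\le n$, the odd symplectic Grassmannian $\IG(k,2n+1)$ is a smooth Schubert variety that is not homogeneous. We determine its torus-equivariant quantum $K$-theory ring. The product of any two classes is a polynomial of degree at most $k$ in $q$, and we give each coefficient by a closed formula in classical $K$-theory. The structure constants in the basis of opposite Schubert classes have alternating signs. The two-point invariants are given by the structure sheaves of the possibly reducible curve neighborhoods, and these neighborhoods determine the minimal quantum degrees. The main geometric step is to show that the moduli spaces of stable maps have rational singularities and that their evaluation maps are flat with semi-log canonical fibers. The product formula also holds for the even symplectic Grassmannians.
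\end{abstract}

\maketitle

\section{Introduction}

The curve neighborhood $\Gamma_d(\Omega)$ of a subvariety $\Omega\subset X$ is the locus swept out by the connected rational curves of degree $d$ that meet $\Omega$. Buch, Chaput, Mihalcea and Perrin \cite{BCMP13} defined it as a tool for computing in the quantum $K$-theory ring of Givental and Lee \cite{Giv00,Lee04}. When $X$ is a flag variety $G/P$, this ring has three basic properties. Its two-point invariants are computed by curve neighborhoods \cite{BCMP13,BM15}. Its product is polynomial in the quantum parameters \cite{Kat25,ACT22}. Finally, as was shown very recently in \cite{BCMP26}, its Schubert structure constants have alternating signs. We prove all three properties for a family of varieties that are not homogeneous, and we give a closed formula for their quantum product.

Let $E=\C^{2n+1}$ carry a skew-symmetric form $\omega$ of rank $2n$, and let $2\le k\le n$. The isotropic $k$-planes in $E$ form the \emph{odd symplectic Grassmannian} $X=\IG(k,2n+1)$. Mihai \cite{Mih07} realized it as a smooth Schubert variety of $\Xev=\IG(k,2n+2)$. It is a Fano variety of index
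\[
c=2n+2-k,
\]
and the odd symplectic group acts on it with an open orbit $\Xo$ and a closed orbit $Z$. Its quantum cohomology was studied in \cite{Pec13,MS19,GPPS22}. Pech and Shifler \cite{PS20} computed the curve neighborhoods of all its Schubert varieties, and determined when they have two components.

There are two obstacles to passing from these results to quantum $K$-theory. First, $X$ is not convex and its spaces of stable maps are singular. Knowing their dimension is enough for cohomology, but $K$-theoretic invariants depend on the singularities. Second, the curves through a point of $Z$ form a reducible family, so the Gromov--Witten varieties that compute the structure constants need not be normal.

We treat both with one observation. A stable map fixed by the Borel subgroup consists of a contracted curve with copies of the Schubert line attached. Therefore the singularities in every degree are controlled by the variety of lines through one point of $Z$. That variety consists of two smooth components with normal crossings. By inversion of adjunction we deduce that the moduli spaces have rational singularities and that the evaluation maps are flat with semi-log canonical fibers (Theorem \ref{thm:moduli}).

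\subsection{Statement of results}
Let $T\subset\Sp_{2n+2}$ be the diagonal torus, and let $\star$ be the product of the small equivariant quantum $K$-theory ring $\QK_T(X)=K_T(X)[[q]]$. Put $L=\cO_X(-1)$. For $0\le d\le k$ define
\begin{align*}
Y_d&=\{(A\subset W)\in\Fl(k-d,k+d;E)\mid \omega(A,W)=0\},\\
F_d&=\{(A\subset V\subset W)\mid (A,W)\in Y_d,\ V\in X\}.
\end{align*}
These are smooth projective varieties, with projections $p\colon F_d\to X$ and $\pi\colon F_d\to Y_d$. We also write $A$ and $W$ for the tautological bundles.

\begin{thm}\label{thm:product}
For all $a,b\in K_T(X)$,
\[
a\star b=\sum_{d=0}^k q^d\; p_*\pi^*\Big(\pi_*p^*(La)\cdot\pi_*p^*(Lb)\cdot(\det A\otimes\det W)^{-1}\Big).
\]
In particular $a\star b$ is a polynomial in $q$ of degree at most $k$. This bound is attained.
\end{thm}

Let $\cI$ be the set of $T$-fixed points of $X$. For $w\in\cI$ there is a Schubert variety $X(w)$ of dimension $\ell(w)$. There is also an \emph{opposite Schubert variety} $X^w$ of codimension $\ell(w)$, the intersection of $X$ with an opposite Schubert variety of $\Xev$. These two families give different bases, even in ordinary cohomology. The basis $[X(w)]$ has negative structure constants already for $\IG(2,5)$ \cite{Pec13}, so we use the classes $\cO^w=[\cO_{X^w}]$ and write
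\[
\cO^u\star\cO^v=\sum_{w,d}N_{u,v}^{w,d}\,q^d\,\cO^w .
\]

\begin{thm}\label{thm:positivity}
Let $\alpha_1,\dots,\alpha_{n+1}$ be the simple roots of $\Sp_{2n+2}$. For all $u,v,w\in\cI$ and $d\ge0$,
\[
(-1)^{\ell(w)+cd-\ell(u)-\ell(v)}\,N_{u,v}^{w,d}\ \in\ \Z_{\ge0}[e^{-\alpha_1}-1,\dots,e^{-\alpha_{n+1}}-1].
\]
\end{thm}

The two-point invariants of degree $d$ are encoded by the operator $\Psi_d=(\ev_2)_*\ev_1^*$ on $K_T(X)$. Let $\dist(u,w)$ be the least $d$ for which $\Gamma_d(X(w))$ contains the point $u$.

\begin{thm}\label{thm:nbhd}
For all $w\in\cI$ and $d\ge0$ we have
\[
\Psi_d[\cO_{X(w)}]=[\cO_{\Gamma_d(X(w))}],
\]
whether or not the neighborhood is irreducible. The smallest power of $q$ in $\cO^u\star[\cO_{X(w)}]$ is $q^{\dist(u,w)}$. The same holds for the product $[X^u]\star[X(w)]$ in quantum cohomology.
\end{thm}

We identify $\cI$ with the set of sequences $u=(u_1<\dots<u_k)$ in $\{1,\dots,2n+1\}$ in which no two entries add up to $2n+3$. Let $u^-$ be obtained from $u$ by deleting $u_k$ and then inserting the smallest entry that gives an element of $\cI$. Let $s=(1<\dots<k-1<k+1)$, so that $X^s$ is a hyperplane section.

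\begin{cor}\label{cor:chevalley}
We have $\Psi_1(\cO^u)=\cO^{u^-}$ and
\[
\cO^s\star\cO^u=\cO^s\cdot\cO^u+q\,\Psi_1(\cO^u-\cO^s\cdot\cO^u).
\]
\end{cor}

The classical product $\cO^s\cdot\cO^u$ is the restriction of the corresponding product on $\Xev$. So this is an explicit $K$-theoretic counterpart of the quantum Chevalley rule of \cite{MS19}.

\begin{example}
Let $X=\IG(2,5)$, so $c=4$ and $\cI=\{12,13,14,23,15,24,35,45\}$. Here $35^-=13$, $45^-=14$, and $u^-=12$ otherwise. The neighborhood $\Gamma_1(X(12))=X(15)\cup X(24)$ is reducible, and
\[
\Psi_1[\cO_{X(12)}]=[\cO_{X(15)}]+[\cO_{X(24)}]-[\cO_{X(14)}].
\]
Non-equivariantly, Corollary \ref{cor:chevalley} gives
\[
\cO^{13}\star\cO^{14}=\cO^{15}+\cO^{24}-\cO^{35}-q+q\,\cO^{13},
\]
with the signs predicted by Theorem \ref{thm:positivity}.
\end{example}

\subsection{Broader context of results}
Theorem \ref{thm:product} is a ``quantum equals classical'' statement, based on Buch's kernel and span of a curve \cite{Buc03}. For even symplectic Grassmannians the varieties $Y_d$ were used in cohomology by Buch, Kresch and Tamvakis \cite{BKT09}. In $K$-theory such statements are known for cominuscule spaces \cite{BM11,CP11}, and our identity \eqref{eq:difference} is modeled on \cite{BCMP18}. Benedetti, Perrin and Xu \cite{BPX24} proved the degree bound $2$, positivity and a Chevalley formula for $\IG(2,2n)$. Our proof of Theorem \ref{thm:product} applies to $\IG(k,2n)$ as well (Remark \ref{rmk:even}), and the formula appears to be new there too.

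Theorem \ref{thm:positivity} follows the line of Brion \cite{Bri02} and of Anderson, Griffeth and Miller \cite{AGM11}, whose mixing group we use. The quantum case for $G/P$ is proved in \cite{BCMP26}; see also \cite{Pos26} for $G/B$. As in \cite{BCMP26}, we apply a vanishing theorem to a divisor built from a hyperplane section and from the boundary separating the third marked point from the other two. What is new here is the control of the singularities without a transitive group, and the treatment of reducible Gromov--Witten varieties through Fujino's vanishing theorem \cite{Fuj14}.

For $G/P$, the statements on minimal degrees are due to Fulton and Woodward \cite{FW04} and to Buch, Chung, Li and Mihalcea \cite{BCLM20}. Gonzales, Pech, Perrin and Samokhin \cite{GPPS22} proved that the spaces of stable maps to $X$ are irreducible of the expected dimension, and we recover this on the way. Degeneration to combs was used by Kim and Pandharipande \cite{KP01} to prove connectedness for $G/P$. Starr \cite{Sta03} used inversion of adjunction to study curves of low degree on general hypersurfaces. We know of no earlier theorem on the quantum $K$-theory ring of $X$.

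\section{Notations and definitions}

\subsection{Schubert varieties}
Let $\wtE=\C^{2n+2}$ have a symplectic form $\omega$ such that $\omega(e_i,e_j)\neq0$ exactly when $i+j=2n+3$, and let $E=\langle e_1,\dots,e_{2n+1}\rangle=e_1^\perp$. Let $B$ and $B^-$ be the upper and lower triangular Borel subgroups of $\Sp(\wtE)$. The roots of $B$ are the positive ones, and $e^\lambda$ is the class of the character $\lambda$ of $T$. If $S$ denotes the tautological subbundle, then $X\subset\Xev$ is the zero scheme of a regular section of $S^*$, and $L=\det S$. The stabilizer of $E$ contains $B$, and its orbits in $X$ are $Z=\{V\mid e_1\in V\}$ and $\Xo=X\setminus Z$.

The element $u\in\cI$ is the point $\langle e_{u_1},\dots,e_{u_k}\rangle$. We put $X(u)=\overline{Bu}$, $\Xev^u=\overline{B^-u}\subset\Xev$ and $X^u=X\cap\Xev^u$. The variety $X$ has a unique $B$-fixed point $x_0=\langle e_1,\dots,e_k\rangle$ and a unique irreducible $B$-stable curve, the Schubert line. A closed $B$-stable subset of $\Xev$ contains $u$ if and only if it meets $\Xev^u$.

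We use the following standard facts \cite{Bri05}. Schubert varieties have rational singularities, and intersections of unions of Schubert varieties are reduced. The class $\cO^u$ is the restriction of $[\cO_{\Xev^u}]$. Let $\xi_w$ be the class of the ideal sheaf of the boundary of $X(w)$. Then
\begin{equation}\label{eq:dual}
\chi(\cO^u\cdot\xi_w)=\delta_{u,w},\qquad [\cO_\Omega]=\sum_{w\in\cI\cap\Omega}\xi_w
\end{equation}
for every union $\Omega\subset X$ of Schubert varieties. A Bott--Samelson resolution $R\to X(w)$ is $B$-equivariant and has a $B$-stable simple normal crossing divisor $\partial R$, whose complement maps isomorphically onto the cell $Bw$. The divisor $\partial R$ is the support of an effective ample divisor, and $[\cO_R(-\partial R)]$ pushes forward to $\xi_w$.

\subsection{The quantum $K$-theory ring}
The stack $\Mb_{0,m}(\Xev,d)$ is smooth, its boundary $\Delta$ is a normal crossing divisor, and its coarse space is projective \cite{FP97}. The substack $\Mb_{0,m}(X,d)$ is the zero scheme of a section of the vector bundle of rank $k+d$ with fibers $H^0(C,f^*S^*)$. Hence each of its components has at least the expected dimension $\dim X+cd+m-3$. Equality holds by \cite{GPPS22} or by Theorem \ref{thm:moduli}, so the virtual structure sheaf of \cite{Lee04} is the ordinary structure sheaf. We use the same symbol for a divisor and for its pullbacks.

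Put $M_d=\Mb_{0,3}(X,d)$, and for $a,b\in K_T(X)$ define
\[
\mu_d(a,b)=(\ev_3)_*(\ev_1^*a\cdot\ev_2^*b),\qquad \Psi_d(b)=\mu_d(1,b),\qquad \Psi=\Psi_1 .
\]
Then $\Psi_0$ is the identity. For $d\ge1$, forgetting a point shows that $\Psi_d=(\ev_2)_*\ev_1^*$ on $\Mb_{0,2}(X,d)$. These operators are self-adjoint for the pairing $\chi(a\cdot b)$. The quantum product is defined by
\begin{equation}\label{eq:def}
\Big(\sum_{d\ge0}q^d\Psi_d\Big)(a\star b)=\sum_{d\ge0}q^d\mu_d(a,b).
\end{equation}

\subsection{Birational invariance}
Let $N$ be an irreducible $T$-variety with an equivariant morphism to a smooth projective $T$-variety $\cX$. Choose a smooth projective equivariant birational model of $N$ on which this morphism is defined, and let $\cl N\in K_T(\cX)$ be the push-forward of its structure sheaf. If $N$ is projective with rational singularities, then $\cl N$ is the push-forward of $[\cO_N]$. For a stack we use the coarse space. The following lemma is a consequence of a theorem of Koll\'ar; see \cite[Theorem 7.1]{Kol86} and \cite[Theorem 3.1]{BM11}.

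\begin{lemma}\label{lem:birational}
If $N'\to N$ is a dominant equivariant morphism of irreducible $T$-varieties whose general fiber is irreducible and unirational, then $\cl{N'}=\cl N$.
\end{lemma}

\subsection{Semi-log canonical pairs}
We follow \cite{Kol13,Fuj14}. Let $N$ be reduced, equidimensional, $S_2$ and nodal in codimension one. Let $\Sigma$ be an effective $\Q$-divisor with no component in the singular locus. The pair $(N,\Sigma)$ is \emph{semi-log canonical} (slc) if $K_N+\Sigma$ is $\Q$-Cartier and the normalization, with the conductor added to the preimage of $\Sigma$, is log canonical. Its \emph{strata} are the components of $N$ and the images of the log canonical centers. Being slc is \'etale local, so it makes sense for Deligne--Mumford stacks. A product of normal crossing hypersurfaces $\{z_1\cdots z_r=0\}$ is slc, since its normalization consists of affine spaces on which the conductor is a sum of coordinate hyperplanes.

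\begin{lemma}\label{lem:slc}
\begin{enumerate}[(a)]
\item Let $N$ be a local complete intersection and $h_1,\dots,h_r$ a regular sequence at $x\in N$. If $\{h_1=\dots=h_r=0\}$ is slc at $x$, then $(N,\dv(h_1\cdots h_r))$ is slc near $x$.
\item Let $(N,\Sigma)$ be slc and $0\le\Sigma'\le(1-\epsilon)\Sigma$ with $\epsilon>0$, where $\Sigma$ and $\Sigma'$ are $\Q$-Cartier. Then $(N,\Sigma')$ is slc and none of its strata is contained in $\Sigma$.
\item Let $N$ be a local complete intersection and $\Sigma$ a Cartier divisor such that $(N,\Sigma)$ is slc. If $N\setminus\Sigma$ has rational singularities, then so does $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is inversion of adjunction \cite{Kaw07}, in the form given in \cite[Theorem 4.54]{Kol23}, applied to the flat map $(h_1,\dots,h_r)$. For (b), a divisor of log discrepancy zero for $\Sigma'$ with center in $\Sigma$ would have negative log discrepancy for $\Sigma$. For (c), rational Gorenstein singularities are canonical, so by (b) the only strata of $(N,0)$ are the components of $N$. Thus $N$ is normal and log terminal, and so it has rational singularities.
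\end{proof}

\begin{thm}[{\cite[Theorem 1.10]{Fuj14}}]\label{thm:fujino}
Let $(N,\Sigma')$ be a projective slc pair. Let $G$ be a $\Q$-Cartier Weil divisor whose support contains no component of the conductor. If $G-(K_N+\Sigma')$ is nef, and is big on every stratum, then $H^i(N,\cO_N(G))=0$ for $i>0$.
\end{thm}

\section{The moduli space of stable maps}

\subsection{Lines}
A line in $X$ has the form $\{V\mid A\subset V\subset W\}$ with $(A,W)\in Y_1$. Thus $\Mb_{0,1}(X,1)=F_1$ and $\Mb_{0,2}(X,1)=F_1\times_{Y_1}F_1$. Let $\Lambda$ be the scheme-theoretic fiber of $p\colon F_1\to X$ over $x_0$.

\begin{lemma}\label{lem:lines}
The scheme $\Lambda$ is the union of $\Lambda_Y=\{W\text{ is isotropic}\}$ and $\Lambda_Z=\{e_1\in A\}$, both of dimension $c-2$. These two components and their intersection are smooth, irreducible and rational. Along the intersection, $\Lambda$ is locally the product of $\{z_1z_2=0\}$ with a smooth variety. The fibers of $p$ over $\Xo$ are smooth, irreducible and rational.
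\end{lemma}

\begin{proof}
Fix $V\in X$, and let $\beta\colon E/V\to V^*$ be induced by $\omega$. Write $A=\ker\phi$ and $W=V+\C v$. The fiber over $V$ is defined in $\bP(V^*)\times\bP(E/V)$ by $\phi\wedge\beta(v)=0$. If $V\in\Xo$, then $\beta$ is onto and the fiber is a projective bundle over $\bP(V^*)$.

If $V=x_0$, then in the basis dual to $e_1,\dots,e_k$ we have $\beta=(0,\beta_2,\dots,\beta_k)$, where the $\beta_i$ are independent linear forms. On the chart $\phi_1=1$ the equations are $\beta=0$. On the chart $\phi_j=1$ with $j\ge2$ they are
\[
\phi_1\beta_j=0,\qquad \beta_i=\phi_i\beta_j\quad(i\ne1,j).
\]
This gives the local form. The component $\Lambda_Y=\{\beta=0\}$ is $\bP^{k-1}\times\bP^{2n+1-2k}$. The component $\Lambda_Z=\{\phi_1=0\}$ is a $\bP^{2n+2-2k}$-bundle over $\bP^{k-2}$. They meet in $\bP^{k-2}\times\bP^{2n+1-2k}$.
\end{proof}

\subsection{Combs}
Fix $m\ge2$ and $d\ge1$, and put $M=\Mb_{0,m}(X,d)$.

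\begin{defn}
A \emph{comb} is a stable map obtained from a stable curve of genus zero with $m+d$ marked points, called the \emph{handle}, by contracting it to $x_0$ and attaching a copy of the Schubert line at each of the last $d$ points.
\end{defn}

\begin{lemma}\label{lem:comb}
Every nonempty closed $B$-stable subset of $M$ contains a comb.
\end{lemma}

\begin{proof}
By Borel's fixed point theorem the subset contains a map $f$ whose isomorphism class is fixed by $B$. Its image is the Schubert line. The branch points of $f$ and the images of the nodes and marked points form a finite $B$-stable set, so they all equal $x_0$. A component that is not contracted is therefore \'etale over an affine line, and so it maps isomorphically onto the Schubert line. It has only one special point. Since $m\ge2$, that point is a node joining it to a contracted component.
\end{proof}

For a morphism $R\to X$ we write $M_R=R\times_XM$, the fiber product being taken with respect to one of the evaluation maps.

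\begin{lemma}\label{lem:local}
Let $R$ be smooth, with local coordinates $y_1,\dots,y_r$ at a point $y$ over $x_0$. Let $f$ be a comb with $e$ nodes, and let $t_1,\dots,t_e$ be equations for the branches of $\Delta$ in an \'etale chart at $f$. Then at $(y,f)$ the stack $M_R$ is a local complete intersection of dimension $r+cd+m-3$. The sequence $y_1,\dots,y_r,t_1,\dots,t_e$ is regular there, and its zero scheme is slc.
\end{lemma}

\begin{proof}
The zero scheme parametrizes the stable maps with the same dual graph as $f$ whose handle is sent to $x_0$. \'Etale locally it is the product of $\Lambda^d$ with the stratum of $\Mb_{0,m+d}$ containing the handle. By Lemma \ref{lem:lines} it is slc, of dimension
\[
d(c-2)+(m+d-3)-(e-d)=cd+m-3-e .
\]
The stack $M_R$ is locally cut out by $k+d+\dim X$ equations in the smooth stack $R\times\Mb_{0,m}(\Xev,d)$, which has dimension $(k+d+\dim X)+(r+cd+m-3)$. So these equations, together with the $y_i$ and the $t_j$, form a regular sequence.
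\end{proof}

For $m=3$ and $1\le j\le d$, let
\[
D_j=M_{d-j}\times_X\Mb_{0,2}(X,j)\ \subset\ M_d
\]
be the boundary divisor where a node separates the third marked point from the other two, with degree $j$ on the side of the third point. Put $D=D_1+\dots+D_d$.

\begin{thm}\label{thm:moduli}
\begin{enumerate}[(a)]
\item The stack $M$ is an irreducible local complete intersection of the expected dimension, and it has rational singularities.
\item The evaluation maps $M\to X$ are flat. In each fiber, the maps with at least $e$ nodes have codimension at least $e$.
\item Let $R$ be a smooth projective $B$-variety with an equivariant morphism to $X$ and a $B$-stable simple normal crossing divisor $\partial R$. Then $M_R$ is a local complete intersection and $(M_R,\partial R+\Delta)$ is slc.
\item The divisor $D_1\subset M_d$ is irreducible and has rational singularities.
\end{enumerate}
\end{thm}

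\begin{proof}
For each of the local assertions, the locus where it fails is closed and $B$-stable, and in (c) so is its image in $M$. By Lemma \ref{lem:comb} it suffices to check these assertions at combs. Lemma \ref{lem:local} with $R=X$ gives (b), and shows that $M$ is a local complete intersection of the expected dimension. For (c), choose the coordinates so that $\partial R\le\dv(y_1\cdots y_r)$, and apply Lemmas \ref{lem:local} and \ref{lem:slc}(a).

Now take $R=X$ and choose $y_1$ vanishing on $Z$. Near a comb, the pair formed by $M$ and $\dv(y_1\cdots y_rt_1\cdots t_e)$ is slc. A point outside this divisor is a map $f\colon\bP^1\to X$ that meets the open orbit. Then $f^*T_X$ is generically generated by global sections, hence globally generated. So $M$ and its evaluation maps are smooth at $f$. By Lemma \ref{lem:slc}(c), $M$ has rational singularities.

At a comb in $D_1$, let $t_1$ be the equation of $D_1$. The corresponding node lies on the handle. Pull the $y_i$ back to $D_1$ by evaluation at this node. Together with $t_2,\dots,t_e$ they define the same zero scheme as before, so they form a regular sequence on $D_1$. Where none of them vanishes, the curve has two components and both meet $\Xo$, so $D_1$ is smooth. Hence $D_1$ has rational singularities by Lemma \ref{lem:slc}.

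Finally, the combs in $M$ form a connected family, and so do the combs in $D_1$. By Lemma \ref{lem:comb} both stacks are connected. As they are normal, they are irreducible.
\end{proof}

It follows that Givental's expression for the product (see \cite{Giv00} and \cite[\S5]{BM11}) is valid for $X$.

\begin{prop}\label{prop:givental}
The coefficient of $q^d$ in $a\star b$ is $(\ev_3)_*\big(\ev_1^*a\cdot\ev_2^*b\cdot[\cO_{M_d}(-D)]\big)$.
\end{prop}

\begin{proof}
We have $[\cO(-D)]=\prod_j(1-[\cO_{D_j}])$. The intersections of $r$ of the $D_j$ are the stacks
\[
M_{d_0}\times_X\Mb_{0,2}(X,d_1)\times_X\dots\times_X\Mb_{0,2}(X,d_r),
\]
where $d_0+\dots+d_r=d$ and $d_1,\dots,d_r>0$. They have codimension $r$ by Theorem \ref{thm:moduli}(b), so their classes are the products of the classes $[\cO_{D_j}]$. By flat base change, the class in the statement is $\sum(-1)^r\Psi_{d_r}\cdots\Psi_{d_1}\mu_{d_0}(a,b)$. This is what one obtains by inverting the series on the left of \eqref{eq:def}.
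\end{proof}

\section{The quantum product}\label{s:product}

We prove Theorem \ref{thm:product} by comparing $M_d$ with $D_1$. By Theorem \ref{thm:moduli} and flat base change, the classes $\cl{M_d}$ and $\cl{D_1}$ in $K_T(X^3)$ are the kernels of the operations $\mu_d$ and $\Psi\mu_{d-1}$. So only birational geometry is needed.

The open substack $M_d\setminus\Delta$ is the variety of isotropic subbundles $S\subset E\otimes\cO_{\bP^1}$ of rank $k$ and degree $-d$, with the marked points at $0,1,\infty$. A dense open subset of $D_1$ consists of the pairs $(S,V)$ with $S\in M_{d-1}\setminus\Delta$, $V\in X$ and $\dim(V\cap S_\infty)=k-1$.

For $1\le i\le k$ put $H_i=\langle e_{i+1},e_{2n+2-i}\rangle$. These are mutually orthogonal symplectic planes in $E$. A \emph{split curve} of type $(r_1,\dots,r_k)$ is a direct sum of line subbundles $L_i\subset H_i\otimes\cO_{\bP^1}$ of degrees $-r_i$.

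\subsection{Removing a line}

\begin{prop}\label{prop:removeline}
For every $d\ge1$, the stacks $M_d$ and $D_1$ have the same image in $X^2$ under $(\ev_2,\ev_3)$, and $\cl{M_d}=\cl{D_1}$ in $K_T(X^2)$. If $d>k$, then $\cl{M_d}=\cl{D_1}$ in $K_T(X^3)$.
\end{prop}

\begin{proof}
Put $r=\lceil d/k\rceil$. Let $P=\{1,\infty\}$ for the first assertion and $P=\{0,1,\infty\}$ for the second. In both cases $|P|\le r+1$.

Let $U$ be the variety of isotropic subbundles $S'\subset E\otimes\cO_{\bP^1}$ of rank $k-1$ and degree $r-d$, such that no fiber contains $e_1$ and the bundle $S'^\perp/S'$ is trivial. We will see below that $U$ is nonempty. It is open in a space of maps to $\IG(k-1,E)$, so it is irreducible. This follows from Theorem \ref{thm:moduli}, and is clear when $k=2$ or $d=r$.

Put $\bP(S')=\bP(H^0(S'^\perp/S'))$. An isotropic subbundle $S\supset S'$ of rank $k$ is the same as a map $g\colon\bP^1\to\bP(S')$, and $\deg S=\deg S'-\deg g$. Consider the following irreducible varieties, each fibered over $U$:
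\begin{align*}
U_0&=\{(S',(z_x)_{x\in P})\mid z_x\in\bP(S')\},\\
U_1&=\{(S',g)\mid \deg g=r\},\\
U_2&=\{(S',g,z)\mid \deg g=r-1,\ z\in\bP(S'),\ z\ne g(\infty)\}.
\end{align*}
A point $z_x$ defines an isotropic $k$-plane containing $S'_x$, so $U_0$ maps to $X^{P}$. There are equivariant morphisms over $X^P$
\[
M_d\longleftarrow U_1\longrightarrow U_0\longleftarrow U_2\longrightarrow D_1 .
\]
The inner ones are given by $z_x=g(x)$, except that $z_\infty=z$ on $U_2$. The last one takes for $V$ the $k$-plane defined by $S'_\infty$ and $z$. By Lemma \ref{lem:birational} it suffices to show that all four are dominant with rational general fibers.

The conditions $g(x)=z_x$ are linear in the coefficients of $g$, and a map of degree $j$ can take general prescribed values at $j+1$ points. This settles the inner morphisms.

For the outer ones, write $S'$ as the kernel of a surjection $\sigma$ from $S$ to a line bundle. The fiber of $U_1$ over $S$, and the fiber of $U_2$ over $(S,V)$, are then open subsets of the projectivizations of
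\begin{equation}\label{eq:linear}
H^0(S^*(-r))\qquad\text{and}\qquad\{\sigma\in H^0(S^*(1-r))\mid \sigma_\infty(V\cap S_\infty)=0\},
\end{equation}
respectively. It remains to prove dominance. Take a split curve $S$ of degree $d$ with all $r_i\in\{r-1,r\}$ and $r_k=r$, and let $S'=L_1\oplus\dots\oplus L_{k-1}$. Then $S'^\perp/S'$ is trivial with fiber $(H_1+\dots+H_{k-1})^\perp$, so we have a point of $U_1$. Replacing $r_k$ by $r-1$ and choosing $z$ gives a point of $U_2$. In both cases $H^1(S^*(-r))=0$. So near the image of the point the spaces \eqref{eq:linear} form a vector bundle, and $\sigma$ extends to a local section. Being surjective with kernel in $U$ is an open condition. Hence the image contains a nonempty open subset of $M_d$, respectively $D_1$, and these stacks are irreducible.
\end{proof}

The first assertion gives $\Psi_d=\Psi\Psi_{d-1}$, and so $\Psi_d=\Psi^d$. The second gives $\mu_d=\Psi\mu_{d-1}$ for $d>k$. With $\mu_{-1}=0$, equation \eqref{eq:def} becomes
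\begin{equation}\label{eq:difference}
a\star b=(1-q\Psi)\sum_{d\ge0}q^d\mu_d(a,b)=\sum_{d=0}^kq^d\big(\mu_d(a,b)-\Psi\mu_{d-1}(a,b)\big).
\end{equation}

\subsection{Kernel and span}
Let $0\le d\le k$. We give $Y_d$ and $F_d$ their structures as zero schemes. Namely, $Y_d$ is cut out by a section of $(A\wedge W)^*$, and $F_d$ by a section of $\Lambda^2(V/A)^*$ on a Grassmann bundle over $Y_d$. Put
\[
F_d^{(3)}=F_d\times_{Y_d}F_d\times_{Y_d}F_d=\{(A,W,V_1,V_2,V_3)\}.
\]
Let $\Theta_d\subset F_d^{(3)}$ be the zero scheme of the determinant of $V_1/A\oplus V_2/A\to W/A$. The next proposition is proved in Subsection \ref{ss:groebner}.

\begin{prop}\label{prop:triple}
The schemes $Y_d$ and $F_d$ are smooth and irreducible of the expected dimensions. The scheme $F_d^{(3)}$ is irreducible of dimension $3\dim F_d-2\dim Y_d=\dim X+cd$, and it has rational singularities. For $d\ge1$, the scheme $\Theta_d$ is an irreducible Cartier divisor with rational singularities.
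\end{prop}

\begin{lemma}\label{lem:kernelspan}
There are equivariant birational maps over $X^3$ between $F_d^{(3)}$ and $M_d$ and, for $d\ge1$, between $\Theta_d$ and $D_1$.
\end{lemma}

\begin{proof}
Consider the open subset of $F_d^{(3)}$ where the $V_i/A$ are pairwise complementary in $W/A$. A split curve of type $(1^d,0^{k-d})$ shows that it is nonempty. Write each vector of $V_3/A$ as $v_1+v_2$ with $v_i\in V_i/A$, and put
\begin{equation}\label{eq:curve}
S_t/A=\{(t-1)v_1+tv_2\mid v_1+v_2\in V_3/A\}.
\end{equation}
This is a curve of degree $d$ with values $V_1,V_2,V_3$ at $0,1,\infty$. It lies in $X$, because the value of $\omega$ on two of these vectors is a section of $\cO_{\bP^1}(2)$ with three zeros. The resulting morphism to $M_d$ is injective, since $A=V_1\cap V_2$ and $W=V_1+V_2$. Both spaces are irreducible of the same dimension, so it is birational.

A general point of $D_1$ is therefore a general point $(A',W',V_1,V_2,V')$ of $F_{d-1}^{(3)}$ together with a point $V_3\in X$ meeting $V'$ in a hyperplane. We have $A'\not\subset V_3\not\subset W'$. Indeed, this holds for a split curve of type $(1^{d-1},0^{k-d+1})$ followed by a line that moves in $H_d$. Put $A=A'\cap V_3$ and $W=W'+V_3$. Then $\omega(A,W)=0$, and $(A,W,V_1,V_2,V_3)$ lies in $\Theta_d$. This point determines $A'=V_1\cap V_2$, $W'=V_1+V_2$ and $V'=A'+(V_3\cap W')$. We conclude by dimension again.
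\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
By Proposition \ref{prop:triple} and Lemma \ref{lem:kernelspan}, the kernel of $\mu_d-\Psi\mu_{d-1}$ is the push-forward from $F_d^{(3)}$ of
\[
1-[\cO_{\Theta_d}]=[\cO(-\Theta_d)]=\det V_1\cdot\det V_2\cdot(\det A\otimes\det W)^{-1}.
\]
The scheme $F_d^{(3)}$ is the preimage in $(F_d)^3$ of the small diagonal of $(Y_d)^3$. It has the expected dimension, so its class is the pullback of the class of that diagonal. The formula now follows from \eqref{eq:difference} and the projection formula. We show at the end of Section \ref{s:nbhd} that $q^k$ occurs.
\end{proof}

\begin{remark}\label{rmk:even}
Let $E$ instead be symplectic of dimension $2n$, with $2\le k\le n$ and $c=2n+1-k$. Then $M_d$ and $D_1$ are smooth and irreducible \cite{FP97,KP01}. This section and Subsection \ref{ss:groebner} apply with any $k$ mutually orthogonal symplectic planes $H_i$, and with the condition on $e_1$ omitted. So the formula of Theorem \ref{thm:product} holds for $\IG(k,2n)$.
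\end{remark}

\section{Curve Neighborhoods}\label{s:nbhd}

We give $\Gamma_d(\Omega)=\ev_3(\ev_2^{-1}\Omega)$ its reduced structure. By Proposition \ref{prop:removeline} we have $\Gamma_d=\Gamma_1\circ\Gamma_{d-1}$. Two points $V,V'\in X$ are joined by a curve of degree $d$ if and only if
\begin{equation}\label{eq:distance}
\dim(V\cap V')\ge k-d .
\end{equation}
Indeed, the condition is necessary for a chain of $d$ lines. If equality holds, then the tuple $(V\cap V',V+V',V,V',V')$ is a point of $F_d^{(3)}$, which has the same image in $X^3$ as $M_d$. One can always raise the degree by attaching lines.

\begin{lemma}\label{lem:uminus}
Let $\Omega\subset X$ be a union of Schubert varieties and let $u\in\cI$. Then $u\in\Gamma_1(\Omega)$ if and only if $u^-\in\Omega$.
\end{lemma}

\begin{proof}
Write $\Gamma_1^{ev}$ for line neighborhoods in $\Xev$. In both $X$ and $\Xev$, two points are collinear when they contain a common $(k-1)$-plane. So $\Gamma_1(\Omega)=X\cap\Gamma_1^{ev}(\Omega)$. The operation $\Gamma_1^{ev}$ consists of passing to $\IG(k-1,\wtE)$ and back through the variety of two-step isotropic flags. Each step takes an opposite Schubert variety to another one. Following the minimal fixed point, we get $\Gamma_1^{ev}(\Xev^u)=\Xev^{u^-}$. Finally, $\Gamma_1^{ev}(\Omega)$ meets $\Xev^u$ if and only if $\Omega$ meets $\Gamma_1^{ev}(\Xev^u)$.
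\end{proof}

\begin{lemma}\label{lem:degreeone}
For every $w\in\cI$ we have $\Psi[\cO_{X(w)}]=[\cO_{\Gamma_1(X(w))}]$.
\end{lemma}

\begin{proof}
We use an argument from \cite{BCMP13}. Let $N$ be an irreducible rational projective $B$-variety with rational singularities, mapping equivariantly to $X$. Its image is a Schubert variety $\Omega$. Over the open cell of $\Omega$, the variety $N$ is the product of the cell and a fiber \cite[Proposition 2.3]{BCMP13}. So the fiber is irreducible and unirational, and $[\cO_N]$ pushes forward to $[\cO_\Omega]$ by Lemma \ref{lem:birational}.

Let $R\to X(w)$ be a Bott--Samelson resolution, and form $N=R\times_X\Mb_{0,2}(X,1)$ using $\ev_1$. By flatness, $\Psi[\cO_{X(w)}]=(\ev_2)_*[\cO_N]$.

Suppose that $w\in\Xo$. Then $N\setminus\partial R$ is smooth, irreducible and rational by Lemma \ref{lem:lines}. By Theorem \ref{thm:moduli}(c) and Lemma \ref{lem:slc}(c), $N$ is irreducible with rational singularities, and we are done.

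Suppose that $w\in Z$. Over the homogeneous space $Z$ the map $p$ is a locally trivial fibration with fiber $\Lambda$. So $N=N_Y\cup N_Z$, where $N_Y$, $N_Z$ and $N_Y\cap N_Z$ are smooth rational $B$-varieties. Call their images $\Omega_Y$, $\Omega_Z$ and $\Omega_{YZ}$. Then
\[
\Psi[\cO_{X(w)}]=[\cO_{\Omega_Y}]+[\cO_{\Omega_Z}]-[\cO_{\Omega_{YZ}}].
\]
It remains to see that $\Omega_Y\cap\Omega_Z\subset\Omega_{YZ}$. Clearly $X(w)\subset\Omega_{YZ}$. A point $V$ of the intersection outside $X(w)$ belongs to $Z$, and it lies on a line with isotropic span through a point $V'\in X(w)$. Since $e_1\in V\cap V'$, this line is of both types, so $V\in\Omega_{YZ}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nbhd}]
By self-adjointness, \eqref{eq:dual} and the two lemmas, $\chi(\Psi(\cO^u)\cdot[\cO_{X(w)}])$ is $1$ if $u^-\in X(w)$ and is $0$ otherwise. Hence $\Psi(\cO^u)=\cO^{u^-}$. Pairing with the $\cO^u$ and using Lemma \ref{lem:uminus} again, we get $\Psi[\cO_\Omega]=[\cO_{\Gamma_1(\Omega)}]$ for every union $\Omega$ of Schubert varieties. Since $\Psi_d=\Psi^d$, the first assertion follows by iteration.

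Put $d=\dist(u,w)$. For $e<d$, no curve of degree $e$ joins $X^u$ to $X(w)$. So no power of $q$ below $q^d$ occurs in either product. For $e\ge d$ we have $\chi(\mu_e(\cO^u,[\cO_{X(w)}]))=1$ by the first assertion. Also $\chi\circ\Psi=\chi$, because $\Psi(1)=1$. Thus \eqref{eq:difference} gives
\[
\chi(\cO^u\star[\cO_{X(w)}])=q^{d},
\]
which proves the claim in $K$-theory.

We turn to cohomology. By Theorem \ref{thm:moduli}(b) and Kleiman's theorem on $\Xev$, all the Gromov--Witten invariants $\langle[X^{u'}],[X(w')],[X^{v'}]\rangle_e$ are nonnegative. For the same reasons, the nonempty stack
\[
N=\ev_1^{-1}(X^u)\cap\ev_2^{-1}(X(w))\subset M_d
\]
has the expected dimension and no component in $\Delta$. No translation is needed here, because $BB^-$ is dense in $\Sp(\wtE)$.

Let $S\in N\setminus\Delta$ have values $V_1,V_2,V_3$. By \eqref{eq:distance} and the minimality of $d$, the space $A=V_1\cap V_2$ has dimension $k-d$. The intersection of all fibers of $S$ has dimension at least $k-d$, and their span has dimension at most $k+d$ \cite{Buc03}. So these spaces are $A$ and $W=V_1+V_2$. It follows that $S/A\cong\cO(-1)^d$, and that the induced map $\C^d\otimes\C^2\to W/A$ is bijective. Hence $S$ is the curve \eqref{eq:curve}, and $N\setminus\Delta\to X^3$ is injective.

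An ample class on $X^3$ therefore has positive degree on $N$. If $h=[X^s]$, this means that $\langle h^i[X^u],h^j[X(w)],h^l\rangle_d>0$ for some $i,j,l$. By the nonnegativity above, there is no cancellation when we expand
\[
(h^{\star i}\star[X^u])\star(h^{\star j}\star[X(w)]),
\]
writing the first factor in the classes $[X^{u'}]$, and the second factor and the result in the classes $[X(w')]$. So $q^d$ occurs in this product, and $[X^u]\star[X(w)]$ is not divisible by $q^{d+1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chevalley}]
The first identity was just proved. The class $1-\cO^s$ equals $L$ up to a character, so it suffices to show that $L\star b=Lb-q\Psi(Lb)$. We apply Theorem \ref{thm:product} with $a=L$. For $d=1$ the map $\pi$ is a $\bP^1$-bundle, with $\pi_*p^*L^2=-\det A\cdot\det W$ and $\Psi=p_*\pi^*\pi_*p^*$. This gives the term $-q\Psi(Lb)$.

Let $d\ge2$. By adjunction, the canonical bundle of $F_d$ is $p^*L^{d+1}$ up to a pullback from $Y_d$. Since $p^*L^{-1}$ is $\pi$-ample, relative Kodaira vanishing gives $R^i\pi_*p^*L^2=0$ for $i>0$. The direct image vanishes too, because $p^*L^2$ is anti-ample on the fibers and these have positive dimension.
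\end{proof}

If $u$ is the maximal element of $\cI$, then $u\cap x_0=0$, and \eqref{eq:distance} gives $\dist(u,x_0)=k$. So $q^k$ occurs in $\cO^u\star[\cO_{x_0}]$. This completes the proof of Theorem \ref{thm:product}.

\section{Positivity}

For $d=0$, the constants $N_{u,v}^{w,0}$ are structure constants of $K_T(\Xev)$, and Theorem \ref{thm:positivity} is contained in \cite{AGM11}. Fix $d\ge1$ and $u,v,w\in\cI$, and put $\delta=\ell(w)+cd-\ell(u)-\ell(v)$. The proof has three steps:
\begin{itemize}
\item we find a semiample divisor supported on the boundary;
\item we write each coefficient of $N_{u,v}^{w,d}$ as an Euler characteristic on an slc pair;
\item we show that the divisor is big on every stratum, and apply Theorem \ref{thm:fujino}.
\end{itemize}

Let $R\to X(w)$ be a Bott--Samelson resolution, and form $M_R=R\times_XM_d$ using $\ev_3$. It has pure dimension $\ell(w)+cd$. Put $\cX=\Xev\times\Xev$, $\Omega=\Xev^u\times\Xev^v$ and $\ev=(\ev_1,\ev_2)\colon M_R\to\cX$. By \eqref{eq:dual}, Proposition \ref{prop:givental} and the flatness of $\ev_3$,
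\begin{equation}\label{eq:N}
N_{u,v}^{w,d}=\chi\big(M_R,\ [\cO(-\partial R-D)]\cdot\ev^*[\cO_\Omega]\big).
\end{equation}
Everything here is equivariant for $\overline T=T/\{\pm1\}$, whose character lattice has the basis $\alpha_1,\dots,\alpha_{n+1}$.

\subsection{A divisor supported on the boundary}

\begin{lemma}\label{lem:divisor}
There are a smooth projective $\overline T$-variety $Q$, an equivariant morphism $\varphi\colon M_R\to Q$ that is injective outside $\Delta$, and a $\overline T$-stable effective ample divisor $H\subset Q$ such that $\varphi^{-1}(H)=\partial R\cup D$ as sets.
\end{lemma}

\begin{proof}
Stabilizing the domain of a point of $M_d$ gives a degree one map to $(\bP^1,0,1,\infty)$, and so singles out a parametrized component. Givental's contraction (\cite{Giv96}, \cite[Lemma 2.6]{LLY97}) then gives an equivariant morphism
\[
M_d\to Q_1=\bP\big(\Lambda^kE\otimes H^0(\bP^1,\cO(d))\big).
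\]
It takes the Pl\"ucker vector of the parametrized component and, for each tree of degree $j$ attached at a point, multiplies it by the $j$-th power of a linear form vanishing at that point. This morphism is injective outside $\Delta$. By stability, a tree attached at $\infty$ has positive degree. So the resulting vector vanishes at $\infty$ exactly along $D$. Outside $D$, its value at $\infty$ is the Pl\"ucker vector of the image of the third marked point.

Let $H_1\subset Q_1$ be the hyperplane where the Pl\"ucker coordinate indexed by $w$ vanishes at $\infty$. This coordinate has no zero on the cell $Bw$. So the preimage of $H_1$ in $M_R$ contains $D$ and is contained in $\partial R\cup D$. Let $H_2$ be an effective ample divisor on $R$ with support $\partial R$. We take $Q=Q_1\times R$ and $H=H_1+H_2$.
\end{proof}

\subsection{Mixing spaces}
Expand \eqref{eq:N} as a power series
\[
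N_{u,v}^{w,d}=\sum_Jc_J\prod_i(1-e^{-\alpha_i})^{j_i},\qquad J=(j_1,\dots,j_{n+1}).
\]
Fix $J$. Let $\bP=\prod_i\bP^{j_i}$, and let $\partial\bP$ be the sum of one hyperplane from each factor of positive dimension. Let $\mathbb E\to\bP$ be the $\overline T$-torsor for which the line bundle associated with $\alpha_i$ is $\cO(1)$ of the $i$-th factor. For a space $N$ with an action of $\overline T$, put $N_J=\mathbb E\times^{\overline T}N$. An invariant divisor on $N$ gives a divisor on $N_J$, which we denote by the same symbol.

The class $1-e^{-\alpha_i}$ becomes the class of a hyperplane on $\bP$. Since $\chi(\bP^j,\cO(-1))=0$ for $j>0$, we obtain
\begin{equation}\label{eq:cJ}
c_J=\chi\big((M_R)_J,\ [\cO(-\partial)]\cdot\ev^*[\cO_{\Omega_J}]\big),\qquad\text{where }\partial=\partial\bP+\partial R+D .
\end{equation}

Let $\overline T$ act on $B\times B$ by conjugation. Following \cite{AGM11}, let $\cB$ be the group of sections of $(B\times B)_J\to\bP$. It is a connected linear algebraic group acting on $\cX_J$. The line bundles attached to positive roots are globally generated, so $\cB$ maps onto every fiber of $(B\times B)_J$.

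Let $R'\to\Omega$ be a product of Bott--Samelson resolutions, equivariant for $B^-\times B^-$, with boundary $\partial R'$. The action map $(B\times B)\times R'\to\cX$ is smooth. Indeed, with $G=\Sp(\wtE)^2$, it is the composition of a smooth map to $G\times^{B^-\times B^-}R'$ and a $G$-equivariant map from this smooth variety to the homogeneous space $\cX$. The same holds for every intersection of components of $\partial R'$. Working fiber by fiber over $\bP$, we see that
\[
\cB\times R'_J\to\cX_J
\]
is smooth, and that $\partial R'$ is a relative normal crossing divisor for this map.

By Theorem \ref{thm:moduli}(c), the stack $(\cB\times R'_J)\times_{\cX_J}(M_R)_J$ is therefore a local complete intersection, and it forms an slc pair with
\[
\Sigma=\partial\bP+\partial R+\Delta+\partial R'.
\]
Let $\cN$ be its fiber over a general $\gamma\in\cB$. Then $\cN$ is empty or a local complete intersection of pure dimension $\delta+|J|$. The pair $(\cN,\Sigma)$ is slc, by generic smoothness applied to a log resolution of the normalization.

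The stack $\cN$ is the preimage of the diagonal of the smooth variety $\cX_J$ in the Cohen--Macaulay stack $R'_J\times(M_R)_J$, and it has the expected codimension. So this fiber product is Tor-independent, and $[\cO_\cN]$ pushes forward to $\ev^*[\cO_{\gamma\Omega_J}]$. The connected linear group $\cB$ acts trivially on $K(\cX_J)$. Thus \eqref{eq:cJ} becomes
\begin{equation}\label{eq:cJ2}
c_J=\chi(\cN,\cO(-\partial)).
\end{equation}

\subsection{The vanishing argument}
To pass to the coarse space we need one more fact, which is proved in Subsection \ref{ss:automorphisms}.

\begin{lemma}\label{lem:automorphisms}
In each fiber of $\ev_3\colon M_d\to X$, the stable maps with nontrivial automorphisms have codimension at least two.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:positivity}]
We first show that $(-1)^{\delta+|J|}c_J\ge0$. We may assume that $\cN$ is nonempty. Let $N$ be its coarse space, which is projective. By Lemma \ref{lem:automorphisms} and the generality of $\gamma$, the map $\cN\to N$ is an isomorphism in codimension one. So $N$ is locally a quotient by a finite group acting freely in codimension one. It follows that $N$ is Cohen--Macaulay, that $K_N$, $\Sigma$ and $\partial$ are $\Q$-Cartier, and that $(N,\Sigma)$ is slc \cite[Corollary 2.43]{Kol13}. The sheaf $\cO_N(-\partial)$ is locally the sheaf of invariants of a line bundle, so it is Cohen--Macaulay as well. By \eqref{eq:cJ2} and Serre duality,
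\[
(-1)^{\delta+|J|}c_J=\chi(N,\cO_N(K_N+\partial)).
\]

For large $l$ the divisor $H+l\,\partial\bP$ is ample on $Q_J$. Let $H'$ be its pullback to $N$. By Lemma \ref{lem:divisor}, $H'$ is a nef effective Cartier divisor whose support is exactly $\partial$. The map $N\to Q_J$ is injective outside $\Sigma$, because $\varphi$ is injective outside $\Delta$ and $R'\to\Omega$ is injective outside $\partial R'$. Hence $H'$ is big on every subvariety of $N$ that is not contained in $\Sigma$.

Put $\Sigma'=\partial-\epsilon H'$ for a small rational $\epsilon>0$. Then $0\le\Sigma'\le(1-\epsilon)\Sigma$. By Lemma \ref{lem:slc}(b), the pair $(N,\Sigma')$ is slc and has no stratum inside $\Sigma$. So
\[
(K_N+\partial)-(K_N+\Sigma')=\epsilon H'
\]
is nef, and it is big on every stratum. Theorem \ref{thm:fujino} gives
\[
(-1)^{\delta+|J|}c_J=h^0(N,\cO_N(K_N+\partial))\ge0 .
\]

We have shown that the Laurent polynomial $(-1)^\delta N_{u,v}^{w,d}$ in the variables $y_i=e^{-\alpha_i}$ has nonnegative Taylor coefficients at $(1,\dots,1)$. If a Laurent polynomial in one variable contains a negative power, then its Taylor coefficients at $1$ are eventually nonzero and alternating. Apply this, in the variable $y_i$, to the coefficient of each monomial in the $y_j-1$ with $j\ne i$. We conclude that no negative power of any $y_i$ occurs, so the expansion is finite.
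\end{proof}

\section{Technical Results}

This section contains the two proofs that were postponed.

\subsection{Proof of Proposition \ref{prop:triple}}\label{ss:groebner}
The case $d=0$ is trivial, so let $d\ge1$. We begin with a local model. Let
\[
\cY\subset\Lambda^2(\C^{2d})^*\times\Gr(d,2d)^3
\]
be the scheme of tuples $(\eta,U_1,U_2,U_3)$ such that $\eta$ vanishes on each $U_i$. Let $\cY'\subset\cY$ be the zero scheme of the determinant of $U_1\oplus U_2\to\C^{2d}$.

\begin{lemma}\label{lem:model}
The scheme $\cY$ is a local complete intersection of codimension $3\binom d2$, and $\cY'$ is a Cartier divisor in it. Both have rational singularities.
\end{lemma}

\begin{proof}
A nonempty closed $\GL_{2d}$-stable subset contains a point with $\eta=0$ and $U_1=U_2=U_3$, so it suffices to work near such a point. By homogeneity we may fix $U_3$ to be the first summand of $\C^d\oplus\C^d$. Then $U_1$ and $U_2$ are the graphs of $d\times d$ matrices $x$ and $y$, and
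\[
\eta=\begin{pmatrix}0&g\\-g^t&s\end{pmatrix},\qquad s^t=-s.
\]
The equations of $\cY$ are, for $1\le i<j\le d$,
\begin{align*}
f_{ij}&=\sum_l(g_{il}x_{lj}-g_{jl}x_{li})+(x^tsx)_{ij},\\
f'_{ij}&=\sum_l(g_{il}y_{lj}-g_{jl}y_{li})+(y^tsy)_{ij}.
\end{align*}
The equation of $\cY'$ is $\det(x-y)$, and $\eta$ is nondegenerate exactly when $\det g\ne0$.

For a large integer $C$, assign the weights
\[
\wt(g_{il})=2il,\qquad \wt(x_{lj})=(l-j)^2-Cj,\qquad \wt(y_{li})=(l-i-d-1)^2+Ci,
\]
and give the entries of $s$ a weight much larger than $C$. In $f_{ij}$, the terms of lowest weight are among the $g_{il}x_{lj}$, whose weight is $(l-j+i)^2$ plus a constant independent of $l$. In $f'_{ij}$, they are among the $g_{jl}y_{li}$, whose weight is $(l-d-1-i+j)^2$ plus a constant. For $\det g$ we use the rearrangement inequality. In $\det(x-y)$, replacing an entry of $y$ by the corresponding entry of $x$ lowers the weight. So each of these polynomials has a unique term of lowest weight, given up to sign by
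\begin{align*}
f_{ij}&\rightsquigarrow g_{i,j-i}\,x_{j-i,j}, & \det g&\rightsquigarrow \prod_i g_{i,d+1-i},\\
f'_{ij}&\rightsquigarrow g_{j,d+1+i-j}\,y_{d+1+i-j,i}, & \det(x-y)&\rightsquigarrow\prod_jx_{jj}.
\end{align*}
These are squarefree monomials in pairwise disjoint sets of variables. Indeed, the $f_{ij}$ use distinct entries of $g$ above the antidiagonal and distinct entries of $x$ above the diagonal. The $f'_{ij}$ use distinct entries of $g$ below the antidiagonal and distinct entries of $y$.

Replace each variable $z$ by $\tau^{\wt(z)}z$, and divide each polynomial by its lowest power of $\tau$. The equations of $\cY$, or those of $\cY'$, then define a family over the $\tau$-line. Together with $\tau$ and the deformation of $\det g$, they form a regular sequence at the origin, whose zero scheme is a product of normal crossing hypersurfaces. By Lemma \ref{lem:slc}(a), the total space forms an slc pair with the deformation of $\dv(\det g)$ near the origin. Over $\tau\ne0$ the family is trivialized by a rescaling that fixes the origin of each fiber. Therefore $\cY$ and $\cY'$ are complete intersections at our point, and each forms an slc pair with $\dv(\det g)$ there.

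Over the open orbit of nondegenerate forms, $\cY$ is fibered in products of three Lagrangian Grassmannians, so it is smooth. There $\cY'$ is \'etale locally the product of a smooth variety and the Schubert divisor of a Lagrangian Grassmannian, so it has rational singularities. Lemma \ref{lem:slc}(c) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:triple}]
Let the form $\omega$ vary in $\Lambda^2E^*$, and consider the total spaces of the four families $Y_d$, $F_d$, $F_d^{(3)}$ and $\Theta_d$. Each is a $\GL(E)$-homogeneous fibration over $\Fl(k-d,k+d;E)$. The forms with $\omega(A,W)=0$ map linearly onto $\Lambda^2(W/A)^*$. So the fibers are products of a vector space with, respectively,
\[
\Lambda^2(\C^{2d})^*,\qquad\{(\eta,U)\mid\eta|_U=0\},\qquad\cY,\qquad\cY'.
\]
The first two are smooth, the second being a vector bundle over $\Gr(d,2d)$. The last two are described by Lemma \ref{lem:model}.

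The forms of maximal rank are an open orbit of $\GL(E)$. Over it, the total spaces are homogeneous fibrations whose fibers are our four schemes. These schemes therefore have the expected codimensions and the stated singularities. In particular
\[
\dim Y_d=(k+d)(\dim E-k-d)-\binom{k-d}2,\qquad \dim F_d=\dim Y_d+\binom{d+1}2,
\]
and $\dim F_d^{(3)}=\dim Y_d+3\binom{d+1}2=\dim X+cd$. Finally, each of the four schemes is normal and projective with exactly one $B$-fixed point, so it is irreducible.
\end{proof}

\subsection{Proof of Lemma \ref{lem:automorphisms}}\label{ss:automorphisms}

\begin{proof}
A smooth rational curve with three marked points has no nontrivial automorphisms. By Theorem \ref{thm:moduli}(b), the maps with two or more nodes have codimension at least two. If there is exactly one node, then an automorphism preserves both components, and it can be nontrivial only if one of them is a multiple cover of its image.

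By Theorem \ref{thm:moduli}, the fibers of an evaluation map on $\Mb_{0,j}(X,e)$ have dimension $ce+j-3$. The case $j=1$ follows from the case $j=2$. In such a fiber, the maps from $\bP^1$ that cover their image $r\ge2$ times form a family of dimension at most
\[
ce/r+(2r-2)+j-3 .
\]
This is smaller than $ce+j-3$, because $c>2$. Now build a curve with one node by choosing first the component through the third marked point, and then the other component through the node. Without further conditions this gives codimension one in the fiber of $\ev_3$. Requiring either component to be a multiple cover lowers the dimension by at least one more.
\end{proof}

\end{document}
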